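\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rct}{\mathbb{R}\text{-}\mathrm{ct}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\LCT}{LCT}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

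\title{A formula for the gap of thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit formula for the gap below $1$ of anticanonical and $\R$-complementary thresholds of surface pairs. It holds for every DCC coefficient set that is closed under adjunction. The same formula gives the gap of log canonical thresholds of threefold pairs for an arbitrary DCC set. In every dimension $d$ we determine the gap up to a factor depending only on $d$: it is comparable to the distance from the coefficients down to the $d$-dimensional log canonical thresholds. For surfaces the optimal factor is $7/10$.
\end{abstract}

\section{Introduction}

\subsection{Background}

Fix the dimension and a set of coefficients satisfying the descending chain condition (DCC). Then log canonical thresholds satisfy the ascending chain condition (ACC) \cite[Theorem 1.1]{HMX}, and so do $\R$-complementary thresholds on varieties of Fano type \cite[Theorem 8.20]{HLS}, \cite[Theorem 21]{Sho20}. Hence there is a largest threshold smaller than $1$. Its distance from $1$ is called the \emph{gap}. The proofs of ACC do not give its value.

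Koll\'ar showed that the gap of log canonical thresholds on threefolds without boundary is $1/42$ \cite{Kol94}. For global thresholds on surfaces without boundary, the answer is due to Liu and Shokurov.

\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{LS}}]\label{thm:LS}
Let $(X,tS)$ be a projective klt surface pair with $K_X+tS\equiv0$, where $S\neq0$ is an effective Weil divisor. Then $t\le\frac{12}{13}$. The gap of $\R$-complementary thresholds of surfaces without boundary is $\frac1{13}$.
\end{theorem}

To discuss boundaries we fix some notation. A \emph{coefficient set} is a DCC set $\Gamma\subset[0,1]$ containing $0$ and $1$. Let $\Sigma(\Gamma)$ be the set of finite sums of elements of $\Gamma$, and put
\[
\widetilde\Gamma=\Bigl\{\frac{m-1+\sigma}{m}\Bigm| m\in\Z_{>0},\ \sigma\in\Sigma(\Gamma),\ \sigma\le1\Bigr\},
\qquad
\delta_i(\Gamma)=\min\{\sigma-i\mid\sigma\in\Sigma(\Gamma),\ \sigma>i\}.
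\]
We call $\Gamma$ \emph{adjunction-closed} if $\widetilde\Gamma=\Gamma$. For any coefficient set $\Gamma$, the set $\widetilde\Gamma$ is an adjunction-closed coefficient set \cite[Lemma 4.4]{MP}. For example, starting from $\{0,1\}\cup\{\frac1{n+1}\mid n\in\mathcal N\}$ with $\mathcal N$ finite, one obtains the hyperstandard sets $\Gamma(\mathcal N)$ of the theory of complements. He and Shokurov treated one of them by a computer-assisted case analysis.

\begin{theorem}[{\cite[Theorems 1.6 and 1.7]{HS}}]\label{thm:HS}
Let $\mathcal N_1=\{1,2,3,4,6\}$. For surface pairs with coefficients in $\Gamma(\mathcal N_1)$, the gap of anticanonical and of $\R$-complementary thresholds is $\frac1{127260}=\delta_2(\Gamma(\mathcal N_1))$.
\end{theorem}

\subsection{Main results}

We determine the gap for all adjunction-closed sets at once, without computer calculations. Theorem \ref{thm:HS} suggests that it might always be $\delta_2(\Gamma)$. This is false, and the correct answer involves two families of numbers.

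\begin{definition}\label{def:g}
Let $\Gamma$ be an adjunction-closed coefficient set. A \emph{number of type I} is a number
\begin{equation}\label{eq:I}
b-\frac{m(1-b_1)+n(1-b_2)-mn\beta}{mu+nv+mnw},
\end{equation}
where $m,n\in\Z_{>0}$, the integers $u,v,w\ge0$ are not all zero, $b,b_1,b_2\in\Gamma$, $\beta\in\Sigma(\Gamma)$, and
\[
b>0,\qquad b_1+ub\le1,\qquad b_2+vb\le1.
\]
A \emph{number of type II} is a number
\begin{equation}\label{eq:II}
\frac{mb_1+nb_2+kb_3+(n+ku)b-k}{m+n},
\end{equation}
where $1\le m\le n$ and $k,q\ge2$ are integers with $m+n=kq$ and $\gcd(m,k)=1$, where $u=\max\{m-q,0\}$ and $v=\max\{q-m,0\}$, and where $b,b_1,b_2,b_3\in\Gamma$ satisfy
\begin{equation}\label{eq:IIcond}
qb_1+b_3+ub\le1,\qquad qb_2+b_3+vb\le1.
\end{equation}
We denote by $g(\Gamma)$ the smallest positive number of type I or II.
\end{definition}

The minimum exists. If $1$ is the only accumulation point of $\Gamma$, it is the minimum of an explicitly bounded finite list (Proposition \ref{prop:finite}).

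\begin{theorem}\label{thm:main}
Let $\Gamma$ be an adjunction-closed coefficient set. Let $X$ be a normal projective surface, $B$ a boundary with coefficients in $\Gamma$, and $F\ne0$ an effective Weil divisor.
\begin{enumerate}
\item If $(X,B+tF)$ is lc and $K_X+B+tF\equiv0$, then $t=1$ or $t\le1-g(\Gamma)$.
\item If $(X,B)$ has an $\R$-complement and $t=\Rct(X,B;F)$, then $t=1$ or $t\le1-g(\Gamma)$.
\item In both statements the value $1-g(\Gamma)$ is attained, with $X$ a weighted projective plane and $F$ a prime divisor.
\end{enumerate}
\end{theorem}

For local thresholds the hypothesis on $\Gamma$ can be dropped. Let $\LCT_d(\Gamma)$ be the set of numbers $\lct(X,B;F)$, where $(X,B)$ is an lc pair of dimension $d$ with coefficients in $\Gamma$, and $F\neq0$ is an effective $\Q$-Cartier Weil divisor.

\begin{theorem}\label{thm:three}
For every coefficient set $\Gamma$, the largest element of $\LCT_3(\Gamma)\setminus\{1\}$ is $1-g(\widetilde\Gamma)$.
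\end{theorem}

The next two results compare the gap with
\[
\lambda_d(\Gamma)=\inf\{b-t\mid b\in\Gamma,\ t\in\LCT_d(\Gamma),\ t<b\}.
\]

\begin{theorem}\label{thm:compare}
Let $\Gamma$ be an adjunction-closed coefficient set. Then $\lambda_2(\Gamma)$ is the smallest positive number of type I, and
\[
\tfrac7{10}\,\lambda_2(\Gamma)\le g(\Gamma)\le\lambda_2(\Gamma)\le\delta_2(\Gamma).
\]
Among the adjunction-closed rational hyperstandard sets, there are sets with $g=\frac7{10}\lambda_2$, and there are sets for which $g/\delta_2$ is arbitrarily small.
\end{theorem}

In particular, the numbers of type II cannot be omitted from Definition \ref{def:g}.

\begin{theorem}\label{thm:higher}
For every $d\ge1$ there is a constant $c_d>0$ with the following property. Let $\Gamma$ be an adjunction-closed coefficient set, and let $g_d(\Gamma)$ be the gap of $\R$-complementary thresholds of pairs with coefficients in $\Gamma$ on projective $d$-dimensional varieties of Fano type. Then
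\[
c_d\,\lambda_d(\Gamma)\le g_d(\Gamma)\le\lambda_d(\Gamma).
\]
For every coefficient set $\Gamma$, the gap of $\LCT_{d+1}(\Gamma)$ equals $g_d(\widetilde\Gamma)$.
\end{theorem}

Two questions are left open. The constants $c_d$ are not explicit for $d\ge3$. Also, if $\Gamma$ is not adjunction-closed, the bound $1-g(\widetilde\Gamma)$ of Theorem \ref{thm:main} is valid but need not be optimal on projective surfaces, as Theorem \ref{thm:LS} shows for $\Gamma=\{0,1\}$.

As in \cite{Kol94,LS,HS}, the proof for surfaces begins with a reduction to a pair $(X,B+(1-\epsilon)S)$ of Picard number one, and with adjunction to $S$. If some component of $B$ has degree at least that of $S$, adjunction bounds $\epsilon$ by a number of type I. Otherwise we regard a section ring of $X$ as a deformation of the cone over $S$, following Pinkham \cite{Pin}. This cone is a Du Val singularity. The deformation cannot be trivial, so the degree of $S$ is at most the degree of the Du Val equation. This excludes types $D$ and $E$, and type $A$ gives the numbers of type II.

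\section{Preliminaries}

We work over $\CC$ and use the terminology of \cite{KM}. Varieties are quasi-projective. The arguments of this section are versions of known ones. We include them because we need the exact constants.

\subsection{Pairs and thresholds}

We write $B\in\Gamma$ if the coefficients of $B$ lie in $\Gamma$, and $a(E,X,B)$ for the log discrepancy. A \emph{$0$-pair} is a projective lc pair $(X,\Delta)$ with $K_X+\Delta\equiv0$. If $(X,B+tF)$ is a $0$-pair and $F$ is ample, then $t$ is the \emph{anticanonical threshold} of $F$. An \emph{$\R$-complement} of a projective pair $(X,B)$ is a boundary $B^+\ge B$ such that $(X,B^+)$ is lc and $K_X+B^+\sim_\R0$. We put
\[
\Rct(X,B;F)=\sup\{t\mid(X,B+tF)\text{ has an $\R$-complement}\}.
\]
In all thresholds, $F$ is a nonzero effective Weil divisor.

\begin{proposition}[Adjunction, {\cite[\S3]{Sho93}, \cite[\S16]{Kol92}}]\label{prop:adj}
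Let $(X,T+\sum c_jC_j)$ be a $\Q$-factorial lc pair, where $T$ is prime, the $C_j$ are effective Weil divisors and $c_j>0$. The different defines an lc pair on the normalization $T^\nu$. Let $P$ be a prime divisor on $T^\nu$.

If $(X,T)$ is plt at the generic point of the image of $P$, then the coefficient of $P$ in the different is $(m-1+\sum r_jc_j)/m$. Here $m\ge1$ and $r_j\geq0$ are integers, and $r_j/m$ is the coefficient of $P$ in $C_j|_{T^\nu}$. Otherwise the coefficient is $1$, and no $C_j$ contains the image of $P$. Whenever the coefficient is $1$, the image of $P$ is an lc center.
\end{proposition}

\subsection{Constructions of thresholds}\label{ss:constr}

We use the following standard facts on cones (cf. \cite[Lemma 3.1]{Kol13}). If $(V,\Delta)$ is projective and lc with $K_V+\Delta\sim_\R0$, then an affine cone over it is lc and has an lc place over the vertex.

There is also a weighted version. Let $\CC^*$ act faithfully on $\A^r$ with positive weights, and let $\Delta$ be an invariant boundary that is lc outside the origin. Then $(\A^r,\Delta)$ is lc if and only if the weighted degree of $\Delta$ is at most the sum of the weights. If equality holds, the pair descends to a $0$-pair on the weighted projective space. An invariant prime divisor with coefficient $c$ and generic stabilizer of order $e$ receives the coefficient $1-(1-c)/e$.

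The next lemma is of Thom--Sebastiani type; compare \cite[8.21]{Kol97}.

\begin{lemma}\label{lem:TS}
Let $t=\lct(X,B;\dv f)<b\le1$, and let $s$ be the coordinate on $\A^1$. Then
\[
\lct\bigl(X\times\A^1,\ B\times\A^1+b\dv(s-f);\ \dv s\bigr)=1-(b-t).
\]
\end{lemma}

\begin{proof}
The boundary $B\times\A^1+\dv s+t\dv(s-f)$ is lc near $\{s=0\}$ by inversion of adjunction \cite{Kwk}. It is lc elsewhere, since $s-f$ is also a coordinate over $X$. The involution $s\mapsto f-s$ exchanges the two divisors. By convexity, $B\times\A^1+(1+t-b)\dv s+b\dv(s-f)$ is lc.

Let $E$ compute $t$, and put $e=\ord_Ef>0$. The monomial valuation with weight $1$ on $E$ and weight $e$ on $s$ has log discrepancy $te+e-(1+t-b)e-be=0$ for this pair.
\end{proof}

\begin{lemma}[cf. {\cite[Lemmas 6.2 and 6.3]{MP}}]\label{lem:cone}
Let $\Gamma$ be a coefficient set, and let $X$ be a $\Q$-factorial klt Fano variety of dimension $d\geq1$ with $\rho(X)=1$. Let $(X,B+tS)$ be a $0$-pair, where $B\in\widetilde\Gamma$, $t>0$, and $S$ is a prime divisor not contained in $\Supp B$. Then $t=\Rct(X,B;S)$ and $t\in\LCT_{d+1}(\Gamma)$.
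\end{lemma}

\begin{proof}
The first assertion holds because $K_X+B+tS\sim_\R0$ and $S$ is ample.

For the second, take an affine cone over the pair and work near the vertex. After index one covers, the cone over each component of $B$ is the divisor of a function. If the coefficient of the component is $(m-1+\sigma)/m$ with $\sigma\in\Sigma(\Gamma)$, adjoin an $m$-th root of this function. This changes the coefficient to $\sigma$. We obtain an affine lc pair
\[
\Bigl(Y,\ \sum_lb_l\dv f_l+tS_Y\Bigr),\qquad b_l\in\Gamma,
\]
where the $f_l$ may be repeated. It has an lc place $E$ over a closed point $o\in S_Y$.

Replace each $f_l$ by a general linear combination of $f_l$ and generators of $\mathfrak m_o^N$, with $N\gg0$. The pair stays lc (cf. \cite[Theorem 4.8]{Kol97}), and $\ord_Ef_l$ does not change. By Bertini's theorem the divisors $\dv f_l$ are now reduced and have no common components.
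\end{proof}

\subsection{Reduction to Picard number one}

In this subsection $\Gamma$ is adjunction-closed. Note that $\delta_0=\delta_0(\Gamma)\le\frac12$ is its smallest positive element. Hence, if $B\in\Gamma$ and $B+tF$ is a boundary with $t>1-\delta_0$, then $F$ is reduced and has no common component with $B$.

\begin{definition}\label{def:gd}
A $0$-pair is \emph{$\eta$-critical} if its coefficients lie in $\Gamma\cup(1-\eta,1)$ and at least one of them lies in $(1-\eta,1)$. The components with coefficient in $(1-\eta,1)$ are called \emph{large}. Let $g_d=g_d(\Gamma)$ be the largest $\eta\in(0,\delta_0]$ for which there is no $\eta$-critical pair of dimension at most $d$.
\end{definition}

Such an $\eta$ exists. Otherwise the coefficients of a sequence of $0$-pairs of fixed dimension would form an infinite DCC set, which is excluded by \cite[Theorem 1.5]{HMX}. We will see in \S\ref{ss:higher} that this definition agrees with the one in Theorem \ref{thm:higher}.

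\begin{lemma}[cf. {\cite[\S5]{HMX}}]\label{lem:local}
Let $(X,\Delta)$ be an lc pair of dimension at most $d+1$ with $\Delta\in\Gamma\cup(1-g_d,1)$. Let $F\geq0$ be an $\R$-Cartier divisor whose components have coefficients in $(1-g_d,1)$ in $\Delta$. Then $\Supp F$ contains no lc center. Consequently:
\begin{enumerate}
\item $\LCT_{d+1}(\Gamma)\cap(1-g_d,1)=\emptyset$;
\item if $X$ is $\Q$-factorial, the pair stays lc when any of the coefficients in $(1-g_d,1)$ are raised to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\colon(Y,\Delta_Y)\to(X,\Delta)$ be a $\Q$-factorial dlt modification. Write $f^*F=F_Y+E$, where $F_Y$ is the strict transform. No lc center of the dlt pair lies in $\Supp F_Y$. So if $\Supp F$ contains an lc center, then $E\ne0$.

By the negativity lemma \cite[Lemma 3.6.2]{BCHM}, some component $T$ of $E$ is then covered by $f$-contracted curves on which $E$ is negative. The divisor $F_Y$ is positive on these curves. By Proposition \ref{prop:adj}, a component of a general fibre of $T\to f(T)$ carries a $g_d$-critical pair. This is a contradiction.

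If (1) or (2) failed, the pair at the threshold would have an lc center of the kind just excluded.
\end{proof}

Part (3) of the next lemma is the exchange trick of \cite[\S7]{MP}.

\begin{lemma}\label{lem:large}
Let $(X,\Delta)$ be a $\Q$-factorial $\eta$-critical pair of dimension $d\ge2$, with $\eta\le g_{d-1}$.
\begin{enumerate}
\item No large component meets $\lfloor\Delta\rfloor$.
\item No large component dominates the base of a contraction $X\to Z$ with $0<\dim Z<d$.
\item If $\rho(X)=1$ and $2\eta\le g_{d-1}$, there is only one large component.
\end{enumerate}
\end{lemma}

\begin{proof}
A large component contains no lc center, by Lemma \ref{lem:local}. If it met a component $T$ of $\lfloor\Delta\rfloor$, adjunction would give an $\eta$-critical pair on $T^\nu$. This proves (1). For (2), restrict to a general fibre.

For (3), let $S_1,S_2$ be large components with coefficients $1-\epsilon_1$, $1-\epsilon_2$. We may assume $S_2\equiv\theta S_1$ with $\theta\le1$. By Lemma \ref{lem:local}(2), the boundary $\Delta+\epsilon_2(S_2-\theta S_1)$ defines a $2\eta$-critical pair. In it $S_1$ is large and $S_2$ has coefficient $1$. This contradicts (1).
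\end{proof}

\begin{proposition}[cf. {\cite[Lemma 5.2]{MP}}]\label{prop:rankone}
Let $d\ge2$ and $g_d<\eta\le g_{d-1}/2$. Then there are a $\Q$-factorial klt Fano variety $X$ of dimension $d$ with $\rho(X)=1$ and a klt $0$-pair
\[
(X,B+(1-\epsilon)S),\qquad B\in\Gamma,\quad g_d\le\epsilon<\eta,
\]
such that $S$ is a prime divisor and $(X,S+B)$ is lc.
\end{proposition}

\begin{proof}
There is an $\eta$-critical pair $(X,\Delta)$ of dimension $d$, and we may assume that it is $\Q$-factorial and dlt. Fix a large component $S$. For small $\tau>0$, run a $(K_X+\Delta-\tau S)$-MMP with scaling. It ends with a Mori fibre space \cite{BCHM}.

Every step is crepant for $K_X+\Delta$ and positive for $S$. Thus $S$ is never contracted, and every contracted divisor meets $S$. By Lemma \ref{lem:large}(1), no component of $\lfloor\Delta\rfloor$ is contracted. By Lemma \ref{lem:large}(2), the final model has Picard number one. Any two divisors on it meet, so $\lfloor\Delta\rfloor=0$ from the start, and all the pairs are klt.

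On the final model $S$ is the only large component, by Lemma \ref{lem:large}(3). We have $\epsilon\geq g_d$ by the definition of $g_d$, and $(X,S+B)$ is lc by Lemma \ref{lem:local}(2).
\end{proof}

The following is a form of the reduction in \cite[Lemma 14]{Sho20} and \cite[\S2.3]{HS}.

\begin{proposition}\label{prop:Rct}
Let $X$ be projective of dimension $d$, and assume that $d=2$ or that $X$ is of Fano type. If $B\in\Gamma$ and $(X,B)$ has an $\R$-complement, then $\Rct(X,B;F)\notin(1-g_d,1)$.
\end{proposition}

\begin{proof}
Let $B^+$ be an $\R$-complement of $(X,B+tF)$ for some $t\in(1-g_d,1)$. We show that $(X,B+F)$ has an $\R$-complement.

Let $(Y,B^+_Y)$ be a $\Q$-factorial dlt modification of $(X,B^+)$, and put $T=\lfloor B_Y^+\rfloor$. Remove the components of $T$ from the strict transforms of $B$ and $F$, and call the results $B_Y-T$ and $F_Y$. The divisor
\[
D=B_Y^+-B_Y-F_Y\sim_\R-(K_Y+B_Y+F_Y)
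\]
is supported on the fractional part of $B_Y^+$. So $(Y,B_Y^++\tau D)$ is dlt for small $\tau>0$. We can run a $D$-MMP $Y\dashrightarrow Y'$, ending with a Mori fibre space or with a model on which $D$ is semi-ample. For surfaces this follows from \cite{Fuj12}. In the other case it holds because $Y$ is of Fano type \cite[\S2]{PS}.

Denote transforms on $Y'$ by primes. The boundary $B'+tF'$ is bounded above by that of a $0$-pair. So $(Y',B'+F')$ is lc by Lemma \ref{lem:local}(2).

Suppose that $Y'$ is a Mori fibre space. Then $K_{Y'}+B'+F'$ is relatively ample, and $-(K_{Y'}+B'+tF')$ is relatively nef. For some $t'\in[t,1)$, the boundary $B'+t'F'$ restricts to a $g_d$-critical pair on a general fibre, which is impossible.

Hence $-(K_{Y'}+B'+F')$ is semi-ample, and $(Y',B'+F')$ has an $\R$-complement. Since the MMP is $D$-negative, its crepant transform is an $\R$-complement of $(Y,B_Y+F_Y)$. Push it forward to $X$.
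\end{proof}

\section{Gap numbers of coefficient sets}

In this section $\Gamma$ is adjunction-closed, and we omit it from the notation. Thus $\Sigma\cap[0,1]=\Gamma$, and $1-(1-\sigma)/M\in\Gamma$ for all $\sigma\in\Gamma$ and $M\in\Z_{>0}$.

\begin{lemma}\label{lem:delta}
We have
\[
\delta_1\le\frac{\delta_0}3\le\frac16,\qquad \delta_2\le\frac{\delta_1}7\le\frac{\delta_0}{21}\le\frac1{42},\qquad\delta_2\le\frac27\delta_0\delta_1 .
\]
If $\beta\in\Sigma$, $\sigma\in\Gamma$, $M\in\Z_{>0}$, and $\beta-(1-\sigma)/M$ is positive, then it is at least $\delta_1$.
\end{lemma}

\begin{proof}
Add $1-1/M$ to $i+\delta_i$, where $M=\lfloor1/\delta_i\rfloor+1$. This gives $\delta_{i+1}\le\delta_i^2/(1+\delta_i)$. The inequalities follow from this and $\delta_0\le\frac12$; for the last one use $\delta_1/(1+\delta_1)\le\delta_0^2/(1+\delta_0+\delta_0^2)\le\frac27\delta_0$. The final assertion holds because $\beta+1-(1-\sigma)/M\in\Sigma$.
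\end{proof}

Let $\epsilon$ be the number \eqref{eq:I}. Write $\beta$ as a sum of positive elements of $\Gamma$, and put $\theta=\frac un+\frac vm+w$. The \emph{terms} of $\epsilon$ are the two numbers
\[
1-\frac{1-b_1-ub}{n},\qquad1-\frac{1-b_2-vb}{m},
\]
together with $w$ copies of $b$ and the summands of $\beta$. They lie in $\Gamma$, and their sum is $2+\theta\epsilon$. The choice $m=n=w=1$, $u=v=0$, $b_1=b_2=0$ shows that $\delta_2$ is of type I.

\begin{lemma}\label{lem:curve}
Let $0<b\in\Gamma$. Consider finitely many triples $m_i\in\Z_{>0}$, $k_i\in\Z_{\ge0}$, $\sigma_i\in\Gamma$ with $\sigma_i+k_ib\le1$. Assume that $\sum(1-1/m_i)<2$ and $\theta=\sum k_i/m_i>0$. Then
\[
\frac1\theta\Bigl(\sum_i\frac{m_i-1+\sigma_i+k_ib}{m_i}-2\Bigr)
\]
is a number of type I.
\end{lemma}

\begin{proof}
We may add trivial triples $(1,0,0)$. If $m_i=1$ for all $i>2$, take $(n,u,b_1)=(m_1,k_1,\sigma_1)$, $(m,v,b_2)=(m_2,k_2,\sigma_2)$, $w=\sum_{i>2}k_i$ and $\beta=\sum_{i>2}\sigma_i$.

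Up to reordering, the only other possibility is that exactly $m_1,m_2,m_3$ exceed $1$ and form a platonic triple. Then $N=2/(\frac1{m_1}+\frac1{m_2}+\frac1{m_3}-1)$ is the order of the corresponding polyhedral group, so every $m_i$ divides it. Take $m=n=1$, $u=v=0$, $b_1=b_2=0$, $w=N\theta$ and $\beta=\sum(N/m_i)\sigma_i$.
\end{proof}

\begin{lemma}\label{lem:II}
Let $\epsilon$ be the number \eqref{eq:II}, and assume $0<\epsilon\le\delta_2$. Put $b'=b+b_2$, $a=1-b_3-ub$, and
\[
L=(m+n)\epsilon=mb_1+nb'-ka .
\]
Then $b>0$ and $b_1<b'\le1$. Moreover $L/(n+ku)$ is the number of type I with the same $m,n,u,v,b$, with $w=1$ and $\beta=0$, and with $qb_i+b_3$ in place of $b_i$ for $i=1,2$.
\end{lemma}

\begin{proof}
If $b=0$, then $qL=m(qb_1+b_3-1)+n(qb_2+b_3-1)\le0$, which is false. From $L>0$ and $ka\ge kqb_1=(m+n)b_1$ we get $b'>b_1$.

Note that $n\ge kq/2\ge k$. If $b'>1$, then $L\ge n(1+\delta_1)-k\ge n\delta_1$. This gives $\epsilon\ge\delta_1/2>\delta_2$, a contradiction.

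The last assertion follows from $mu+nv+mn=q(n+ku)$, which holds because $m+v=q+u$.
\end{proof}

\begin{proposition}[Finite search]\label{prop:finite}
Consider any presentation of a number of type I or II lying in $(0,\delta_2]$. Then $m,n\le19/\delta_1$, and all elements of $\Gamma$ in the presentation are at most $1-\delta_1/19$. In type I, the terms are also at most $1-\delta_1/19$, and $u$, $v$, $w$ and the number of summands of $\beta$ are at most $3/\delta_0$.

In particular, $g$ exists, and so does the smallest positive number $\lambda$ of type I. We have $g\le\lambda\le\delta_2$.
\end{proposition}

\begin{proof}
In type I let $\epsilon'$ be the given number. In type II let $\epsilon'$ be the number $L/(n+ku)$ of Lemma \ref{lem:II}, and note that $n\ge2$. In both cases $\epsilon'$ is of type I, with $\epsilon'\le2\delta_2$ and $(\frac1m+\frac1n)\epsilon'\le3\delta_2$.

Formula \eqref{eq:I} gives $\theta(b-\epsilon')\le\frac1m+\frac1n$. By Lemma \ref{lem:delta},
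\[
\theta\epsilon'\le\frac{3\delta_2}{\delta_0-2\delta_2}\le\frac{18}{19}\delta_1 .
\]
If $c$ is a term of $\epsilon'$, the other terms add up to $1+(1-c)+\theta\epsilon'>1$. Hence $1-c\ge\delta_1/19$. All the stated bounds follow from this and from the fact that the terms add up to less than $3$.

So only finitely many choices of the integers occur. For each choice, \eqref{eq:I} and \eqref{eq:II} are affine functions, with nonnegative linear part, of elements of DCC sets. Their values therefore form a DCC set.
\end{proof}

\begin{construction}\label{con:plane}
Take a presentation \eqref{eq:I} of $\lambda$, with $\beta=\sum\beta_i$ and $\beta_i\in\Gamma$. On $\A^2$ give $x,y$ the weights $m,n$. With distinct nonzero constants $c_i,c'_i$, put
\[
B_0=b_1\dv x+b_2\dv y+\sum_i\beta_i\dv(x^n-c_iy^m),\qquad f=x^uy^v\prod_{i=1}^w(x^n-c_i'y^m).
\]
The pair $(\A^2,B_0+b\dv f)$ is lc outside the origin. We have $b-\lambda>0$, and $B_0+(b-\lambda)\dv f$ has weighted degree $m+n$. Hence $\lct(\A^2,B_0;\dv f)=b-\lambda$.
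\end{construction}

\begin{proposition}\label{prop:lambda}
We have $\lambda=\lambda_2$.
\end{proposition}

\begin{proof}
Construction \ref{con:plane} gives $\lambda_2\le\lambda$. Conversely, suppose that $t=\lct(X,B;F)\in\LCT_2(\Gamma)$ and $b\in\Gamma$ satisfy $0<b-t<\lambda$. By Lemma \ref{lem:delta}, the interval $[t,b)$ contains no number $(1-\sigma)/M$ with $\sigma\in\Gamma$. In particular $t>0$, and $t$ is not computed by a curve on $X$.

On a dlt modification of $(X,B+tF)$, some exceptional curve therefore meets the strict transform of $F$. Adjunction shows that this curve is rational, and gives
\[
\sum_i\frac{m_i-1+\sigma_i+k_it}{m_i}=2,\qquad\sigma_i\in\Gamma,\quad\sigma_i+k_it\le1,\quad\sum_ik_i>0.
\]
The remark on $[t,b)$ shows that $\sigma_i+k_ib\le1$. By Lemma \ref{lem:curve}, the number $b-t$ is of type I. This contradicts $b-t<\lambda$.
\end{proof}

\begin{proposition}\label{prop:710}
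We have $g\ge\frac7{10}\lambda$.
\end{proposition}

\begin{proof}
Suppose $g<\frac7{10}\lambda$. Then $g$ is of type II, and we use the notation of Lemma \ref{lem:II}. Call an integer $N$ \emph{admissible} if $N=n+ku=\max\{n,(k-1)m\}$, or if $N=(e+1)m'$ for positive integers $e,m'$ with
\[
k\mid e+1,\qquad k\mid m-m',\qquad m'\le m,\qquad em'\le n .
\]

\emph{Step 1. Every admissible $N$ is smaller than $\frac7{10}(m+n)$.} Otherwise $0<L/N<\lambda$. For $N=n+ku$ this contradicts Lemma \ref{lem:II}. For $N=(e+1)m'$, put
\[
a'=a-\frac{m-m'}kb_1-\frac{n-em'}kb',\qquad t=1-\frac{b_1+eb'}{e+1}.
\]
Both fractions in $a'$ are nonnegative integers, so $1-a'\in\Sigma$. A direct calculation gives
\[
\frac LN=\Bigl(1-\frac{a'}{N/k}\Bigr)-t .
\]
Since $L/N<\lambda<\delta_0/2\le1-t$, we have $a'>0$. So the number in parentheses belongs to $\Gamma$.

Since $b_1<b'\le1$, we have $t\geq 0$ and $b_1+t\le1$. Using the weights $(1,e)$, we find
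\[
t=\lct\bigl(\A^2,\ b_1\dv x+b'\dv(y-x^e);\ \dv(xy)\bigr).
\]
Thus $L/N\ge\lambda_2=\lambda$, a contradiction.

\emph{Step 2. Some admissible $N$ is at least $\frac7{10}(m+n)$.} If $k\ge4$, then $\max\{n,(k-1)m\}\ge\frac34(m+n)$.

Let $k=3$, so that we need $N\geq2.1q$. If $m\le q$, then $n$ and $3m$ are admissible, and the larger one is at least $\frac34(m+n)$. If $m\ge1.05q$, take $N=2m$. If $q<m<1.05q$, take $e=2$ and $m'=3q-2m$, which gives $N>2.7q$.

Let $k=2$, so that $m$ and $n$ are odd. Then $2m$ and $n+1$ are admissible. If both are too small, then $13m<7n$ and $3n+10<7m$. These inequalities force $m\ge9$, and then either $(m,n)=(9,17)$ or $n\ge21$. Take $e=3$, and let $m'$ be the largest odd integer not exceeding $n/3$. Then $m'\le m$. For $(9,17)$ we get $N=20$, which is enough. For $n\ge21$ we get
\[
N\ge\tfrac43(n-4)\ge\tfrac{14}{13}n>\tfrac7{10}(m+n).
\]

The two steps contradict each other.
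\end{proof}

\section{Gap numbers of thresholds}

We continue to assume that $\Gamma$ is adjunction-closed.

\subsection{The gap number of surface thresholds}

We first observe that $g_1=\delta_1$. A $\delta_1$-critical curve would be $\PP^1$ with one or two large points. The remaining coefficients would add up to a number in $(1,1+\delta_1)$ or in $(0,2\delta_1)$, and both are impossible. On the other hand, the summands of $1+\delta_1$ together with the coefficient $1-\delta_1$ define a $0$-pair on $\PP^1$.

The rest of this subsection proves the following.

\begin{proposition}\label{prop:g2}
We have $g_2\ge g$.
\end{proposition}

\begin{setup}
Suppose that $g_2<g$. Since $g\le\delta_2\le g_1/7$, Proposition \ref{prop:rankone} gives a klt $0$-pair $(X,B+(1-\epsilon)S)$ on a del Pezzo surface with $\rho(X)=1$, such that
\[
0<\epsilon<g\le\delta_2,\qquad B=\sum_jc_jC_j,\quad0<c_j\in\Gamma,\qquad(X,S+B)\text{ is lc}.
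\]
By adjunction,
\begin{equation}\label{eq:adj}
\epsilon S^2=(K_X+S+B)\cdot S=\deg\bigl(K_{S^\nu}+\Diff(B)\bigr),\qquad\Diff(B)\in\Gamma .
\end{equation}
\end{setup}

\begin{lemma}
The divisor $-(K_X+S)$ is nef, and $(X,S)$ is plt.
\end{lemma}

\begin{proof}
If $K_X+S$ were ample, then $(X,tS)$ would be a klt $0$-pair for some $t\ge1-\epsilon>\frac{41}{42}$. This contradicts Theorem \ref{thm:LS}.

Suppose that $(X,S)$ is not plt. Then $\Diff(0)$ has a point of coefficient $1$, so $S^\nu\cong\PP^1$. Now \eqref{eq:adj} gives $\epsilon S^2\ge\delta_1$, and hence $S^2>7$.

By the classification \cite[Theorem 4.15]{KM}, the pair $(X,S)$ has an exceptional lc place $E$ which either lies on the minimal resolution or is obtained by blowing up a smooth point. Thus $e=\ord_ES=a(E,X,0)\le2$. Also $\ord_EB=0$, because $(X,S+B)$ is lc.

Let $Y\to X$ extract $E$. From $(K_Y+S_Y+E)\cdot E=0$ we get $S_Y\cdot E\le2$. Therefore $S_Y^2=S^2-eS_Y\cdot E>0$. The crepant pullback of our boundary is
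\[
\Delta_Y=B_Y+(1-\epsilon)S_Y+(1-e\epsilon)E .
\]
It is $2g$-critical, with $S_Y$ and $E$ large, and $4g\le g_1$.

We have $\rho(Y)=2$, and $E$ is positive on the second extremal ray. This ray is $(K_Y+\Delta_Y-\tau E)$-negative for small $\tau>0$, so it can be contracted. By Lemma \ref{lem:large}(2) the contraction is birational. It contracts neither $E$ nor $S_Y$. This contradicts Lemma \ref{lem:large}(3).
\end{proof}

\begin{construction}
The group $\mathrm{Cl}(X)$ is finitely generated of rank one. Successive cyclic covers, \'etale in codimension one, trivialize its torsion. We replace $X$ by the resulting cover, and $S$, $C_j$ by their pullbacks. All the properties above are preserved, except that $\rho(X)$ may grow and the reduced divisors $C_j$ may become reducible. The curve $S$ is smooth and irreducible, because it is ample and $(X,S)$ is plt.

There is now an ample Weil divisor $H$ such that
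\begin{equation}\label{eq:deg}
S\sim pH,\qquad C_j\sim p_jH,\qquad K_X+S\sim-kH,\qquad p\epsilon=\sum_jc_jp_j-k,
\end{equation}
with integers $p,p_j>0$ and $k\ge0$. We choose $H$ so that $S$ is not one of its components.

Let $P_i$ be the singular points of $X$ on $S$. Analytically near $P_i$, the pair $(X,S)$ is the quotient of $\CC^2$ and a coordinate axis by a cyclic group of order $m_i$, acting freely outside the origin. The class of $S$ generates the local class group $\Z/m_i$. Hence so does the class of $H$, and $\gcd(p,m_i)=1$. The $\Q$-divisor $D=H|_S$ therefore has denominator exactly $m_i$ at $P_i$, and is integral elsewhere. By adjunction,
\begin{equation}\label{eq:Gor}
K_S+\sum_i\Bigl(1-\frac1{m_i}\Bigr)P_i+kD\quad\text{is a principal divisor.}
\end{equation}
\end{construction}

\begin{lemma}\label{lem:small}
We have $k>0$, $S\cong\PP^1$, $S^2>1$, and $p_j<p$ for all $j$.
\end{lemma}

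\begin{proof}
Suppose $k=0$. By \eqref{eq:Gor}, $X$ is smooth along $S$. So $-K_X\sim S$ is Cartier, and $X$ is a del Pezzo surface with Du Val singularities. Then $S^2\le9$, and $\epsilon S^2=B\cdot S\ge\delta_0$. This contradicts $\epsilon<\delta_0/21$.

Hence $k>0$. It follows that $S\cong\PP^1$ and $\sum(1-1/m_i)<2$. By \eqref{eq:adj} we have $\epsilon S^2\ge\delta_2$, so $S^2>1$.

By \eqref{eq:adj}, Proposition \ref{prop:adj} and Lemma \ref{lem:curve} with $b=c_j$, the positive number $\epsilon S^2/(C_j\cdot S)=\epsilon p/p_j$ is of type I. It is therefore larger than $\epsilon$.
\end{proof}

Let $R=\bigoplus_{l\ge0}H^0(X,\mathcal O_X(lH))$. Let $s\in R_p$ and $h_j\in R_{p_j}$ be equations of $S$ and $C_j$. Taking invariants in the local charts gives exact sequences
\[
0\to\mathcal O_X((l-p)H)\to\mathcal O_X(lH)\to\mathcal O_S(\lfloor lD\rfloor)\to0 .
\]
Since $-K_X$ and $H$ are ample, Kawamata--Viehweg vanishing gives $H^1(X,\mathcal O_X(lH))=0$ for all $l\in\Z$. Hence
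\[
\bar R:=R/sR=\bigoplus_{l\ge0}H^0(S,\mathcal O_S(\lfloor lD\rfloor)).
\]

\begin{lemma}\label{lem:ring}
We have $\bar R\cong\CC[x,y,z]/(\Psi)$ as a graded ring, in one of the following ways.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
type & orders $m_i$ & degrees of $x,y,z$ & $\deg\Psi$ & $\deg D$\\
\hline
$A$ & $m,n$ & $m,\ n,\ k$ & $m+n=kq$ & $q/(mn)$\\
$D$ & $2,2,m$ & $2,\ m,\ m+1$ & $2m+2$ & $1/m$\\
$E_6$ & $2,3,3$ & $3,\ 4,\ 6$ & $12$ & $1/6$\\
$E_7$ & $2,3,4$ & $4,\ 6,\ 9$ & $18$ & $1/12$\\
$E_8$ & $2,3,5$ & $6,\ 10,\ 15$ & $30$ & $1/30$\\
\hline
\end{tabular}
\end{center}
In type $A$ we have $\Psi=xy-z^q$ with $q\ge1$, $1\le m\le n$ and $\gcd(m,k)=1$. In the other types $k=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:Gor} and Watanabe's criterion \cite[\S2]{Wat}, the ring $\bar R$ is Gorenstein, and its canonical module is generated in degree $k$.

Suppose that there are at most two points $P_i$. Allowing points of order $1$, we may assume that $D$ is supported on two points $P,Q$ of orders $m\le n$, up to a principal divisor. Then $\bar R$ is a Gorenstein toric ring of dimension two, so it is $\CC[x,y,z]/(xy-z^q)$. The elements $x$ and $y$ generate the two rays of the semigroup and have degrees $m$ and $n$. The element $z$ generates the canonical module, so it has degree $k$. Since $\bar R_l\neq0$ for all $l\gg0$, we have $\gcd(m,k)=\gcd(m,n,k)=1$.

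Otherwise $(m_1,m_2,m_3)$ is a platonic triple, and $k\deg D=\sum1/m_i-1$. As $\deg D$ is a multiple of $1/\mathrm{lcm}(m_1,m_2,m_3)$, this gives $k\le2$. By \eqref{eq:Gor} at a point of order $2$, the integer $k$ is odd. So $k=1$, and $\bar R$ is the anticanonical ring of the orbifold quotient of $\PP^1$ by a polyhedral group. This is the ring of invariants of the binary polyhedral group, with degrees divided by two. The table lists Klein's generators and relation.
\end{proof}

\begin{lemma}\label{lem:nontrivial}
We have $R_{\deg\Psi-p}\ne0$, and in particular $p\le\deg\Psi$. In type $A$ we have $q\ge2$.
\end{lemma}

\begin{proof}
Lift $x,y,z$ to homogeneous elements of $R$. In type $A$ with $q=1$, choose the lifts so that $z=xy$. The lifts and $s$ generate $R$, and $\Psi(x,y,z)\in sR_{\deg\Psi-p}$. So if the lemma fails, then $\Psi(x,y,z)=0$ in $R$.

In that case we get a surjection $\bar R[s]\to R$ of three-dimensional domains, which must be an isomorphism. Since $p_j<p$, each $h_j$ lies in $\bar R$. Now $\Spec\bar R=\Spec R/(s-1)$ is the cyclic cover of $X\setminus S$ defined by $pH\sim S$. It is \'etale in codimension one, so $(\Spec\bar R,\sum c_j\dv h_j)$ is klt.

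However, the valuation given by the grading of $\bar R$ has log discrepancy $k-\sum c_jp_j=-p\epsilon<0$ for this pair, a contradiction.
\end{proof}

\begin{lemma}
Only type $A$ occurs.
\end{lemma}

\begin{proof}
In type $E$, the integer $p$ is prime to $6$. Since $S^2=p\deg D>1$, we have $1/\deg D<p\le\deg\Psi$. This excludes $E_8$. It leaves $p\in\{7,11\}$ for $E_6$ and $p\in\{13,17\}$ for $E_7$. Then $\deg\Psi-p\in\{1,5\}$. The degrees of the generators show that $R_1=R_5=0$, which contradicts Lemma \ref{lem:nontrivial}.

In type $D$, let $r_j/m$ be the coefficient of $C_j|_S$ at the point $P_3$ of order $m$. Then $\sum c_jr_j\le1$ by Proposition \ref{prop:adj}, and $r_j\le p_j$ since $C_j\cdot S=p_j/m$. By \eqref{eq:Gor}, the coefficient of $D$ at $P_3$ is $1/m$ modulo $\Z$. So $r_j\equiv p_j\pmod m$. By \eqref{eq:deg} and Lemma \ref{lem:delta},
\[
\frac{p\epsilon}m=\sum_jc_j\frac{p_j-r_j}m-\frac{1-\sum_jc_jr_j}m\ge\delta_1 .
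\]
As $p\le2m+2\le3m$, we get $\epsilon\ge\delta_1/3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:g2}]
We are in type $A$, with $q\ge2$ and $p_j<p\le m+n=kq$. Put $L=\sum c_jp_j-k=p\epsilon$. Then
\begin{equation}\label{eq:L}
0<\frac L{m+n}\le\epsilon<g\le\frac{\delta_1}7 .
\end{equation}
In particular $L<n\delta_1$. We will reach a contradiction by showing that $L/(m+n)$ is of type II. Define $u,v$ as in Definition \ref{def:g}.

Let $\bar h_j\neq0$ be the image of $h_j$ in $\bar R$. As $p_j<m+n$, it is a linear combination of monomials $x^iz^l$ and $yz^l$. Let $\nu_P,\nu_Q$ be the two toric divisorial valuations of $\bar R$:
\[
\nu_P(x,y,z)=(0,q,1),\qquad\nu_Q(x,y,z)=(q,0,1).
\]
The coefficients of $C_j|_S$ at $P$ and $Q$ are $\nu_P(\bar h_j)/m$ and $\nu_Q(\bar h_j)/n$. By Proposition \ref{prop:adj},
\begin{equation}\label{eq:lc}
\sum_jc_j\nu_Q(\bar h_j)\le1,\qquad\sum_jc_j\nu_P(\bar h_j)\le1 .
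\end{equation}

\emph{Case 1: $m>q$.} Then $k\geq2$ and $p_j<km$. Since $\gcd(m,k)=1$, there is at most one monomial $x^iz^l$ of degree $p_j$, and it has $i<k$. There is also at most one monomial $yz^{l'}$. If both exist, then $im\equiv n\equiv-m\pmod k$, so $i=k-1$ and $l'=l+u$.

Thus $\bar h_j$ is either a monomial or the product of a power of $z$ and a binomial $\gamma x^{k-1}+\gamma'yz^u$. Such a binomial has degree $n+ku$, and it has $\nu_P=0$ and $\nu_Q=u$. Multiply the exponents of $x$, $y$, $z$ and of the binomial factor in $\bar h_j$ by $c_j$, and sum over $j$. Call the results $b_1,b_2,b_3,b$. Then \eqref{eq:lc} becomes \eqref{eq:IIcond}.

\emph{Case 2: $m\le q$.} Then $u=0$. In each $\bar h_j$ choose a monomial on which $\nu_Q$ is minimal. Multiply its exponents of $x$, $y$, $z$ by $c_j$, and sum over $j$. Call the results $b_1,b,b_3$, and put $b_2=0$. The first inequality of \eqref{eq:lc} becomes the first inequality of \eqref{eq:IIcond}.

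In both cases $b,b_1,b_2,b_3\in\Sigma$ and
\[
L=mb_1+nb_2+kb_3+(n+ku)b-k .
\]
The inequalities already obtained give $b_1,b_2,b_3\le1$. If $b>1$, then $L\ge n(1+\delta_1)-k\ge n\delta_1$, because $n\ge k$. This is excluded, so all four numbers lie in $\Gamma$. This finishes Case 1.

In Case 2 it remains to show that $k\ge2$ and $b_3+vb\le1$. Suppose that $k=1$. Since $b_3+mb_1\le b_3+qb_1\le1$, Lemma \ref{lem:delta} gives
\[
L=n\Bigl(b-\frac{1-b_3-mb_1}n\Bigr)\ge n\delta_1,
\]
which is excluded. Finally suppose that $b_3+vb>1$. Then $b\ge\delta_0$, and $vb-(1-b_3)\ge v\delta_1$ by Lemma \ref{lem:delta}. Using $n=(k-1)m+kv$ and $(k-1)\delta_0\ge k\delta_1$, we get
\[
L\ge(k-1)mb+k(vb-1+b_3)\ge k(m+v)\delta_1=(m+n)\delta_1 .
\]
This contradicts \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
A counterexample to (1) would be a $g$-critical surface, contrary to Proposition \ref{prop:g2}. Part (2) follows from Propositions \ref{prop:g2} and \ref{prop:Rct}.
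\end{proof}

\subsection{The gap number in higher dimensions}\label{ss:higher}

In higher dimensions the cone over $S$ cannot be classified. We show instead that $B$ always has a component whose degree is comparable to that of $S$. We write $\bar\kappa$ for the logarithmic Kodaira dimension.

\begin{lemma}\label{lem:few}
Let $U$ be a smooth variety of dimension $d$ with $\bar\kappa(U)\ge0$, and let $f_1,\dots,f_r$ be nonzero regular functions on $U$. For $J\subset\{1,\dots,r\}$ put $U_J=\{f_j\ne0\text{ for all }j\in J\}$. If $\bar\kappa(U_{\{1,\dots,r\}})=d$, then $\bar\kappa(U_J)=d$ for some $J$ with $|J|\le d(d+1)$.
\end{lemma}

\begin{proof}
Suppose $\bar\kappa(U_J)<d$. It suffices to increase $\bar\kappa$ by adding at most $d+1$ indices to $J$.

Choose a smooth projective variety $W$ with an open subset that is proper and birational over $U$. We may assume that for every $J'$ the complement $D_{J'}$ of the preimage of $U_{J'}$ is an snc divisor. We may also assume that the Iitaka fibration of $K_W+D_J$ is a morphism $W\to Z$. Let $V$ be a very general fibre, so that $\bar\kappa(V\setminus D_J)=0$.

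Starting from $J'=J$, add indices one at a time, each time choosing one that enlarges $V\cap D_{J'}$. Stop after $d+1$ steps, or earlier if no such index exists.

If we stop early, then $V\setminus D_{J'}$ is of log general type. Otherwise the $d+1$ new functions are units on $V\setminus D_{J'}$, and each vanishes along a divisor at whose generic point the earlier ones are units. Their logarithmic differentials are then linearly independent. So the logarithmic irregularity of $V\setminus D_{J'}$ exceeds its dimension. By Kawamata's theorem, the quasi-Albanese map of a smooth variety with $\bar\kappa=0$ is dominant \cite[Theorem 28]{Kaw}; see also \cite{Fuj24}. Hence $\bar\kappa(V\setminus D_{J'})>0$ in both cases.

Some multiple of $K_W+D_{J'}\ge K_W+D_J$ is linearly equivalent to the sum of an effective divisor and the pullback of an ample divisor on $Z$. Therefore $\bar\kappa(U_{J'})=\dim Z+\bar\kappa(V\setminus D_{J'})$ by \cite[Proposition 1.14]{Mor}. This is larger than $\dim Z=\bar\kappa(U_J)$.
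\end{proof}

The next proposition makes no assumption on the coefficients of $B$.

\begin{proposition}\label{prop:degree}
For every $d\geq2$ there is $c_d>0$ with the following property. Let $X$ be a $\Q$-factorial klt Fano variety of dimension $d$ with $\rho(X)=1$. Let $(X,B+(1-\epsilon)S)$ be a klt $0$-pair, where $S$ is prime, $(X,S+B)$ is lc, and $0<\epsilon<c_d$. Then $B$ has a component $C\equiv\theta S$ with $\theta\ge c_d$.
\end{proposition}

\begin{proof}
Normalize degrees of divisors by $\deg S=1$. Let $\theta$ be the largest degree of a component of $B$, with $\theta=0$ if $B=0$. The coefficients of $B$ add up to at most $d+1$ \cite[18.24]{Kol92}. Hence
\[
-(d+1)\theta\le\deg(K_X+S)\le\epsilon,\qquad\deg(-K_X)\ge1-\epsilon .
\]

If $-(K_X+S)$ is nef, boundedness of complements \cite[Theorem 1.7]{Bir} gives an integer $N=N(d)$ and an lc pair $(X,S+B^+)$ with $B^+\geq0$ and $N(K_X+S+B^+)\sim0$. Otherwise put $B^+=0$. In both cases the reduced divisor $G_0=\Supp B^+$ has degree at most $N(d+1)\theta$, and $U=X_{\mathrm{sm}}\setminus(S\cup G_0)$ has $\bar\kappa(U)\ge0$.

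Next, $U\setminus\Supp B$ is of log general type. Indeed, on a log resolution let $D'$ be the reduced sum of the exceptional divisors and the strict transforms of $S$ and $B$. Since our $0$-pair is klt, $K+D'$ is numerically equivalent to an effective divisor with support $D'$. This support contains the pullback of the ample divisor $S$, so $K+D'$ is big.

Each component of $B$ is $\Q$-linearly equivalent to a multiple of $S$. So its trace on $U$ is the zero set of a regular function. By Lemma \ref{lem:few}, there is a reduced divisor $G$ such that
\[
\deg G\le(N+d)(d+1)\theta,\qquad X_{\mathrm{sm}}\setminus(S\cup G)\text{ is of log general type}.
\]

Apply effective birationality \cite[Theorem 1.3]{HMX} to an snc compactification of this open set, and push forward to $X$. There is $M=M(d)$ such that $|M(K_X+S+G)|$ defines a birational map. On a suitable resolution $W$ of $X$, the moving part $A$ of this system is free and big. By Kawamata--Viehweg vanishing, $h^0(W,K_W+iA)$ is a nonzero polynomial of degree $d$ for $i\ge1$. It is therefore positive for some $1\le i\le d+1$. Pushing forward, we obtain
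\[
1-\epsilon\le\deg(-K_X)\le(d+1)M\bigl(\epsilon+(N+d)(d+1)\theta\bigr).
\]
So $\max\{\epsilon,\theta\}$ is bounded below by a positive constant $c_d$ depending only on $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Let $g_d$ be as in Definition \ref{def:gd}.

\emph{Step 1. The upper bound.} Let $t=\lct(X,B;F)\in\LCT_d(\Gamma)$ and $t<b\in\Gamma$. After shrinking $X$ and taking an index one cover, $F$ is principal. Lemma \ref{lem:TS} gives $1-(b-t)\in\LCT_{d+1}(\Gamma)$. By Lemma \ref{lem:local}(1), we get $g_d\le\lambda_d$.

\emph{Step 2. The number $g_d$ is the gap.} We claim that there is a $d$-dimensional $0$-pair $(X,B+(1-g_d)S)$ as in Lemma \ref{lem:cone}. For $d=1$ we have seen this on $\PP^1$.

Let $d\ge2$. By induction and Lemma \ref{lem:cone}, $1-g_{d-1}\in\LCT_d(\Gamma)$. Compare it with $b=1-1/M$, where $M=\lfloor1/g_{d-1}\rfloor+1$. This gives $g_d\le\lambda_d\le g_{d-1}/3$. So Proposition \ref{prop:rankone} applies to every $\eta$ slightly larger than $g_d$. The resulting numbers $1-\epsilon$ lie in the ACC set $\LCT_{d+1}(\Gamma)$. Hence $\epsilon=g_d$ when $\eta$ is close enough to $g_d$, which proves the claim.

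Together with Lemma \ref{lem:cone}, Lemma \ref{lem:local}(1) and Proposition \ref{prop:Rct}, the claim shows that $g_d$ is the gap of $\R$-complementary thresholds. It also proves the last assertion of the theorem.

\emph{Step 3. The lower bound.} For $d=1$, removing one positive summand $b$ from $1+\delta_1$ leaves some $\sigma\in\Gamma$. Since $1-\sigma\in\LCT_1(\Gamma)$, we get $\lambda_1\le\delta_1=g_1$.

Let $d\ge2$, and take the pair given by Proposition \ref{prop:rankone} with $\epsilon=g_d$. If $\epsilon\ge c_d$ we are done, since $\lambda_d\le1$. Otherwise let $C\equiv\theta S$ be the component given by Proposition \ref{prop:degree}. Let $b$ be its coefficient, and put $t=b-\epsilon/\theta$. It suffices to show that $b-t\ge\lambda_d$. For $t\le0$ this holds because $0\in\LCT_d(\Gamma)$. For $t>0$ we show that $t\in\LCT_d(\Gamma)$; compare \cite[\S11]{HMX}.

The pair $(X,S+B-(b-t)C)$ is a $0$-pair. Adjunction gives an lc boundary
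\[
\Theta=\sum_i\frac{m_i-1+\sigma_i+k_it}{m_i}P_i,\qquad\sigma_i\in\Gamma,\qquad C|_{S^\nu}=\sum_i\frac{k_i}{m_i}P_i,
\]
with $K_{S^\nu}+\Theta\sim_\R0$. Choose $N$ such that $NC$ is Cartier, and form the affine cone over $(S^\nu,\Theta)$ with respect to $NC|_{S^\nu}$. Let $f$ be the function on the cone that defines $NC|_{S^\nu}$.

Let $Y$ be the normalization of a component of the cover obtained by adjoining $\varphi=f^{1/N}$. The ramification index over the cone on $P_i$ is $m_i/\gcd(m_i,k_i)$. So the crepant boundary on $Y$ is $B_Y+t\dv\varphi$, where the coefficients of $B_Y$ are $1-(1-\sigma_i)/\gcd(m_i,k_i)\in\Gamma$. This pair is lc and has an lc place over the vertex, where $\varphi$ vanishes. Thus $t=\lct(Y,B_Y;\dv\varphi)$, and $\dim Y=d$.
\end{proof}

\section{Optimal bounds}

\subsection{Pairs attaining the gap}

Let $\Gamma$ be adjunction-closed. We construct a $0$-pair $(X,B+(1-g)S)$, with $B\in\Gamma$ and $S$ prime, on a weighted projective plane.

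\begin{example}[Type I]\label{ex:I}
Suppose that $g=\lambda$, and take $B_0$ and $f$ from Construction \ref{con:plane}. By Lemma \ref{lem:TS}, the pair
\[
\bigl(\A^3,\ B_0\times\A^1+b\dv(s-f)+(1-g)\dv s\bigr)
\]
is lc. Give $x,y,s$ the weights $m$, $n$, $mu+nv+mnw$, all divided by $\gcd(m,n)$. The weighted degree of the boundary equals the sum of the weights, and $\{s=0\}$ has trivial generic stabilizer. By \S\ref{ss:constr}, the pair descends to the required $0$-pair.
\end{example}

\begin{example}[Type II]\label{ex:II}
Suppose that $g$ is the number \eqref{eq:II}. On $\A^3$ give $x,y,z$ the weights $m,n,k$, and put
\[
S=\{xy=z^q\},\qquad B=b_1\dv x+b_2\dv y+b_3\dv z+b\dv(yz^u-x^{k-1}z^v).
\]
The binomial is irreducible and homogeneous of degree $n+ku$. We check that $(\A^3,S+B)$ is lc outside the origin.

The surface $S\setminus\{0\}$ is smooth. On it, $B$ restricts to a divisor supported on the disjoint smooth curves $\{x=z=0\}$, $\{y=z=0\}$ and $\{x^k=z^m,\ z\ne0\}$. The coefficients are $qb_1+b_3+ub$, $qb_2+b_3+vb$ and $b$. By \eqref{eq:IIcond} and inversion of adjunction, the pair is lc near $S\setminus\{0\}$.

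At a point outside $S$ with $z=0$ we have $xy\neq0$, and the boundary is snc. At a point outside $S$ with $z\ne0$, use the coordinate $y'=yz^{u-v}$. The boundary becomes $b_1\dv x+b_2\dv y'+b\dv(y'-x^{k-1})$. By Lemma \ref{lem:II} we have $b+b_2\le1$. So this boundary is bounded by a convex combination of two reduced snc divisors, and is lc.

The weighted degree of $B+(1-g)S$ is $m+n+k$, and $S$ has trivial generic stabilizer. So the pair descends to the required $0$-pair on $\PP(m,n,k)$.
\end{example}

\begin{proof}[Proof of Theorems \ref{thm:main}(3) and \ref{thm:three}]
Apply Lemma \ref{lem:cone} to Examples \ref{ex:I} and \ref{ex:II}. This proves Theorem \ref{thm:main}(3). For an arbitrary coefficient set $\Gamma$, the examples for $\widetilde\Gamma$ give $1-g(\widetilde\Gamma)\in\LCT_3(\Gamma)$ in the same way. There is no larger threshold below $1$, by Proposition \ref{prop:g2} and Lemma \ref{lem:local}(1).
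\end{proof}

\subsection{Coefficient sets with extremal gaps}

\begin{setup}\label{setup:ex}
Let $\ell=A\xi+A'\zeta-2$, where $A,A'$ are positive integers, not both even. Fix a point $(\xi_0,\zeta_0)\in(0,1)^2$ with irrational coordinates on the line $\ell=0$. Any affine form with rational coefficients that vanishes there is a multiple of $\ell$.

We consider rational points $(\xi,\zeta)$ close to $(\xi_0,\zeta_0)$ with $\ell(\xi,\zeta)>0$, and the sets
\[
\Gamma=\{1\}\cup\Bigl\{1-\frac{1-i\xi-j\zeta}M\Bigm|M\in\Z_{>0},\ i,j\in\Z_{\ge0},\ i\xi+j\zeta\le1\Bigr\}.
\]
This is the adjunction closure of $\{0,1,\xi,\zeta\}$, and it is a rational hyperstandard set. We call $M$ the \emph{order} of the displayed expression. For $N=1,2$ we regard
\begin{equation}\label{eq:form}
\sum_s\Bigl(1-\frac{1-i_s\xi-j_s\zeta}{M_s}\Bigr)-N=I\xi+J\zeta-K
\end{equation}
as an affine form in $(\xi,\zeta)$. Here $I=\sum i_s/M_s$, $J=\sum j_s/M_s$ and $K=N-\sum(1-1/M_s)$.

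Consider a presentation of a number $\epsilon\in(0,\delta_2]$ of type I. Its terms are smaller than $1$, by Proposition \ref{prop:finite}. Fix an expression for each element of $\Gamma$ in the presentation. An expression of order at least $2$ has value at least $\frac12$, so each of $b_1+ub$ and $b_2+vb$ has at most one such summand. Hence each term is again an expression of the same shape, and $\theta\epsilon$ is a form \eqref{eq:form} with $N=2$.
\end{setup}

\begin{lemma}\label{lem:generic}
If $(\xi,\zeta)$ is close enough to $(\xi_0,\zeta_0)$, then every form $\theta\epsilon$ obtained in this way equals $\tau\ell$ for some $\tau>0$.
\end{lemma}

\begin{proof}
The number $\delta_0=\min\{\xi,\zeta,\frac12\}$ stays bounded away from $0$. We claim that $\delta_1$ does too. Each summand of $1+\delta_1$ is at most $1+\delta_1-\delta_0\le1-\frac23\delta_0$. So $\delta_1$ is the value of one of finitely many forms \eqref{eq:form} with $N=1$.

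If $\delta_1\to0$ along a sequence of points tending to $(\xi_0,\zeta_0)$, then one of these forms is a positive multiple of $\ell$. Then $K>0$, so at most one $M_s$ exceeds $1$. It follows that $I/K=A/2$ and $J/K=A'/2$ are both integers, a contradiction.

By Proposition \ref{prop:finite}, the forms $\theta\epsilon$ and the numbers $\theta$ now range over finite sets. Moreover $0<\epsilon\le\delta_2\le\ell(\xi,\zeta)$, and the right-hand side tends to $0$. So near $(\xi_0,\zeta_0)$ only forms vanishing at that point can occur.
\end{proof}

For such a form we have $K=2\tau>0$. After reordering the terms, there are two possibilities:
\begin{enumerate}
\item[(a)] $M_s=1$ for $s>2$, and $K=1/M_1+1/M_2$;
\item[(b)] $M_s=1$ for $s>3$, the triple $2\le M_1\le M_2\le M_3$ is platonic, and $K=1/M_1+1/M_2+1/M_3-1$.
\end{enumerate}

\begin{example}[The ratio $g/\delta_2$ can be small]\label{ex:small}
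Take $\ell=A\xi+3\zeta-2$ and $\frac12<\zeta_0<\frac23$. The number $\ell/A$ is of type I, with $m=n=1$, $u=v=0$, $w=A$, $b=\xi$, $b_1=b_2=0$ and $\beta=3\zeta$. So $g\le\ell/A$.

By Lemma \ref{lem:generic}, $\delta_2=\tau\ell$ for a form with $J=3\tau>K$. Since $\zeta>\frac12$, every $j_s$ is $0$ or $1$. If $J<\frac15$, then $j_s=1$ only when $M_s\ge6$. In both (a) and (b) this gives $J\le K$, which is false. So $\tau\ge\frac1{15}$, and $g/\delta_2\le15/A$.
\end{example}

\begin{example}[The constant $7/10$ is attained]\label{ex:710}
Take $\ell=13\xi+7\zeta-2$ and $0<\zeta_0<\frac1{10}$. The number $\ell/20$ is of type II, with $(m,n,k,q)=(7,13,2,10)$, $b=\xi$, $b_1=\zeta$ and $b_2=b_3=0$. The corresponding pair is
\[
\Bigl(\PP(7,13,2),\ \zeta\{x=0\}+\xi\{y=xz^3\}+\bigl(1-\tfrac{\ell}{20}\bigr)\{xy=z^{10}\}\Bigr).
\]
We claim that $\lambda\ge\ell/14$. Then $g\le\frac7{10}\lambda$, and equality holds by Proposition \ref{prop:710}.

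Take a presentation \eqref{eq:I} of $\lambda$, and write $b=1-(1-i\xi-j\zeta)/M$ for its distinguished coefficient. By Lemma \ref{lem:generic}, $\theta\lambda=\tau\ell$ with $(I,J,K)=\tau(13,7,2)$. We must show that $\tau/\theta\ge\frac1{14}$.

If $M=1$, then $I\ge\theta i$ and $J\ge\theta j$, with $(i,j)\ne(0,0)$. So $\tau/\theta\ge\frac1{13}$.

Let $M\ge2$. Then $b$ occurs at most once in each term. A term in which it occurs has the shape
\[
1-\frac{1-i\xi-j\zeta}{Me_s}+\frac{i'_s\xi+j'_s\zeta}{e_s},\qquad e_s\in\Z_{>0},\quad i'_s,j'_s\in\Z_{\ge0}.
\]
Its order is $M_s=Me_s$, and $\theta$ is the sum of $1/e_s$ over these terms.

Consider case (b). Since $J/K=\frac72$ is not an integer, the triple is $(2,2,M_3)$ with $M_3$ odd, and $J-j_3/M_3\in\frac12+\Z$. So $J\ge\frac12$ and $\tau\ge\frac1{14}$. If $b$ occurred in two terms, they would be the first two, with $M=2$ and $e_1=e_2=1$. Then $J-j_3/M_3$ would be an integer. Hence $b$ occurs only once, so $\theta\le1$ and we are done.

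Consider case (a). Since the terms add up to more than $2$, there is a nonzero term with $s>2$. It contributes at least $1$ to $I$ or to $J$, so $\tau\ge\frac1{13}$. We may therefore assume that $\theta>1$. Then $b$ occurs in the first two terms, and we may assume $e_1=1$. Put $e=e_2$, so that $\theta=(e+1)/e$ and $K=\theta/M$. Thus $\tau/\theta=1/(2M)$.

Write $(I,J)=\frac\theta M(i,j)+\frac1e(I',J')$. Here $I',J'$ are nonnegative integers, and $\max\{I',J'\}\ge e$ because of the term with $s>2$. Multiplying by $2M/\theta$ gives
\[
(13-2i,\ 7-2j)=\rho\,(I',J'),\qquad\rho=\frac{2M}{e+1}.
\]
The two entries on the left are odd, hence positive. Their maximum is at least $\rho e$, and their greatest common divisor is at least $\rho$. For positive odd integers bounded by $13$ and $7$ respectively, the sum of the maximum and the greatest common divisor is at most $14$. Therefore $2M=\rho e+\rho\le14$, which proves the claim.
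\end{example}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Combine Propositions \ref{prop:finite}, \ref{prop:lambda} and \ref{prop:710} with Examples \ref{ex:small} and \ref{ex:710}.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Bir19]{Bir} C. Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. (2) 190 (2019), 345--463.

\bibitem[BCHM10]{BCHM} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[Fuj12]{Fuj12} O. Fujino, \emph{Minimal model theory for log surfaces}, Publ. Res. Inst. Math. Sci. 48 (2012), 339--371.

\bibitem[Fuj24]{Fuj24} O. Fujino, \emph{On quasi-Albanese maps}, arXiv:2402.04595.

\bibitem[HMX14]{HMX} C. D. Hacon, J. McKernan and C. Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. (2) 180 (2014), 523--571.

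\bibitem[HLS19]{HLS} J. Han, J. Liu and V. V. Shokurov, \emph{ACC for minimal log discrepancies of exceptional singularities}, arXiv:1903.04338.

\bibitem[HS26]{HS} Y. He and V. V. Shokurov, \emph{On the gap of thresholds}, arXiv:2610.30020.

\bibitem[Kwk07]{Kwk} M. Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. 167 (2007), 129--133.

\bibitem[Kaw81]{Kaw} Y. Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. 43 (1981), 253--276.

\bibitem[Kol92]{Kol92} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque 211 (1992).

\bibitem[Kol94]{Kol94} J. Koll\'ar, \emph{Log surfaces of general type; some remarks}, Contemp. Math. 162 (1994), 261--275.

\bibitem[Kol97]{Kol97} J. Koll\'ar, \emph{Singularities of pairs}, Proc. Sympos. Pure Math. 62, Part 1 (1997), 221--287.

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, 2013.

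\bibitem[KM98]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, 1998.

\bibitem[LS23]{LS} J. Liu and V. V. Shokurov, \emph{Optimal bounds on surfaces}, arXiv:2305.19248.

\bibitem[MP04]{MP} J. McKernan and Yu. Prokhorov, \emph{Threefold thresholds}, Manuscripta Math. 114 (2004), 281--304; arXiv:math/0304152.

\bibitem[Mor87]{Mor} S. Mori, \emph{Classification of higher-dimensional varieties}, Proc. Sympos. Pure Math. 46, Part 1 (1987), 269--331.

\bibitem[Pin74]{Pin} H. C. Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque 20 (1974).

\bibitem[PS09]{PS} Yu. G. Prokhorov and V. V. Shokurov, \emph{Towards the second main theorem on complements}, J. Algebraic Geom. 18 (2009), 151--199.

\bibitem[Sho93]{Sho93} V. V. Shokurov, \emph{3-fold log flips}, Russian Acad. Sci. Izv. Math. 40 (1993), 95--202.

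\bibitem[Sho20]{Sho20} V. V. Shokurov, \emph{Existence and boundedness of $n$-complements}, arXiv:2012.06495.

\bibitem[Wat81]{Wat} K.-i. Watanabe, \emph{Some remarks concerning Demazure's construction of normal graded rings}, Nagoya Math. J. 83 (1981), 203--211.

\end{thebibliography}

\end{document}
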